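\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Tdf}{T_{\rm df}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\sign}{sign}

\title{Low-Rank Tensor Estimation from Nonlinear Observations:\\ A Short Proof via Lipschitz Majorants}
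\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Ding, Xia and Yuan (2025) showed that Riemannian gradient descent recovers a tensor of low Tucker rank, exactly or at a near-optimal rate, from Gaussian single-index, logistic, phaseless, ReLU and one-bit observations. They also showed that a spectral method supplies the starting point in all but the phaseless model. Their proof relies on Mendelson's theorem on product processes, on uniform hyperplane tessellations, and on an earlier analysis of one-bit compressed sensing. We give a short proof of these guarantees in which the only concentration inequality quoted is Bernstein's. The condition that the gradient must satisfy is a one-sided inequality, so each discontinuous summand can be replaced by a Lipschitz majorant. For one-bit observations, the convexity of the absolute value provides the majorant. The proof also gives somewhat more. The logarithm in the one-bit error has exponent $1$ instead of $3/2$, and the end-to-end sample size depends on the condition number through $\kappa^2$ instead of $\kappa^6$.
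\end{abstract}

\section{Introduction}

A $d_1\times d_2\times d_3$ tensor $X^\star$ of Tucker rank $\br=(r_1,r_2,r_3)$ is described by
\[
\Tdf:=r_1r_2r_3+r_1d_1+r_2d_2+r_3d_3
\]
parameters, which may be far fewer than its $D:=d_1d_2d_3$ entries. We study its estimation from
\[
y_i=f_i(\langle A_i,X^\star\rangle),\qquad i=1,\dots,n.
\]
Throughout, the tensors $A_i$ have i.i.d.\ $N(0,1)$ entries, and the links $f_i$ are i.i.d.\ copies of a possibly random function $f$, independent of the $A_i$. Five models are of interest.
\begin{itemize}
\item \textbf{Single-index models.} The link is unknown and $\|X^\star\|_{\rm F}=1$. For $g\sim N(0,1)$ independent of $f$, one assumes $\E[gf(g)]=\mu>0$ and $\|f(g)-\mu g\|_{\psi_2}\le\sigma$.
\item \textbf{Logistic regression.} Here $\|X^\star\|_{\rm F}=1$, and $f(a)$ is Bernoulli with mean $s(a)=(1+e^{-a})^{-1}$.
\item \textbf{Phase retrieval.} Here $f(a)=|a|$.
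\item \textbf{ReLU regression.} Here $f(a)=a_+=\max\{a,0\}$.
\item \textbf{One-bit sensing.} Here $f(a)=\sign(a)$ and $\|X^\star\|_{\rm F}=1$.
\end{itemize}

Chen, Ding, Xia and Yuan (2025), henceforth CDXY, analyze Riemannian gradient descent (RGD) in these models. They show that RGD converges locally whenever the gradient obeys a \emph{tensor restricted approximate invertibility condition} (T-RAIC). They verify the condition in all five models for $n\gtrsim\Tdf$. They then add a spectral initialization and obtain their main result, an end-to-end guarantee for every model except phase retrieval. Most of the difficulty lies in the verification, because three of the gradients are discontinuous and must be controlled uniformly over both the iterate and the target. This raises the question:
\begin{center}
\emph{Can the same guarantees be proved from Bernstein's inequality alone?}
\end{center}

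\subsection{Our Contributions}

We show that they can. We prove the end-to-end theorems of CDXY (their Theorems 6.2--6.5) together with the convergence, T-RAIC and initialization theorems that lead to them, including those for phase retrieval. The algorithms, the uniformity over targets and the failure probabilities are unchanged.

\paragraph{T-RAICs for concrete models.} The T-RAIC bounds a supremum of linear functionals over a symmetric set. It is therefore enough to bound the empirical average from above, and we are free to enlarge its summands. For one-bit sensing we use
\begin{equation}\label{eq:key}
\sign(a)\,z\le\frac{|a+\delta z|-|a|}{\delta},\qquad a,z\in\mathbb R,\ \delta>0,
\end{equation}
which says that $\sign(a)$ is a subgradient of $|\cdot|$ at $a$. The right side is Lipschitz, its Gaussian mean is a difference of two Euclidean norms, and equality holds unless $a+\delta z$ and $a$ differ in sign. A second explicit majorant handles phase retrieval and ReLU regression together. We never have to count the measurements whose signs change.

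\paragraph{Convergence and initialization.} The tensor algebra comes from one telescoping identity, \eqref{eq:tel} below. For the initialization we use the defining optimality of the leading singular subspace in place of a perturbation theorem.

\paragraph{End-to-end algorithms.} Theorem~\ref{thm:main} needs only $n\gtrsim\kappa^2((\bar r\bar d)^{3/2}+\bar r^4)$, where $\kappa$ is the condition number, $\bar r=\max_jr_j$ and $\bar d=\max_jd_j$. CDXY require this with $\kappa^6$. Our one-bit error is $O(\frac{\Tdf}{n}\log\frac n{\Tdf})$, where theirs is $O(\frac{\Tdf}{n}\log^{3/2}\frac n{\Tdf})$.

\subsection{Related Works}

The framework, the algorithms and the induction in Appendix~\ref{app:rgd} are those of CDXY. Table~\ref{tab} lists the principal results that their proof quotes, and what takes their place here.

\begin{table}[ht]
\centering\small
\caption{Results quoted by CDXY and their replacements.}\label{tab}
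\begin{tabularx}{\textwidth}{XX}
\toprule
\textbf{Quoted by CDXY} & \textbf{Proved here instead}\\
\midrule
Product process theorem (Mendelson, 2016) & Dyadic nets and Bernstein (Lemma~\ref{lem:lip})\\
\addlinespace
Uniform tessellations (Oymak and Recht, 2015; Dirksen et al., 2022); sums of the largest measurements (Dirksen and Mendelson, 2021) & The majorant \eqref{eq:majpr}\\
\addlinespace
One-bit RAIC (Chen and Yuan, 2024) & The majorant \eqref{eq:maj1b}\\
\addlinespace
Tangent space estimate (Luo and Zhang, 2023) & The identity \eqref{eq:curvid}\\
\addlinespace
Davis--Kahan theorem & The inequality \eqref{eq:opt}\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Nonconvex optimization via RAIC.} The condition goes back to Friedlander et al.\ (2022). The sharper one-bit versions of Matsumoto and Mazumdar (2024) and Chen and Yuan (2024) lead to the exponent $3/2$. Among later papers, Mazumdar and Mukherjee (2026) take the former as an input, and Chen and Maleki (2026) treat approximately sparse signals through a new tessellation theorem. Abdalla, Balan and Chen (2026) treat the least squares gradient under links with jumps by a covering argument. For sparse vectors, a single logarithm was known for decoders that match all the observed signs (Jacques et al., 2013). We know of no earlier RAIC that gives it.

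\paragraph{Lipschitz surrogates.} Replacing an indicator by a Lipschitz function is an established device. It appears in work on tessellations (Plan and Vershynin, 2014), on phase retrieval (Chen and Cand\`es, 2017; Zhang et al., 2017; Hand et al., 2020) and on uniform recovery (Genzel and Stollenwerk, 2023). Our majorant for phase retrieval and ReLU regression is of this kind. Chen, Scarlett, Ng and Liu (2023) exploit the fact that a large Lipschitz constant costs little over sets of low metric entropy. Bounding subgradients by difference quotients is classical in convex $M$-estimation (Niemiro, 1992). What we add is that two such quotients, taken in opposite directions, cancel outside an event of small probability. This preserves the small variance that is responsible for the $1/n$ rate.

\paragraph{Tensor estimates.} The covering bound is due to Rauhut et al.\ (2017), and the quasi-optimality of the truncated HOSVD to De Lathauwer et al.\ (2000). The estimate \eqref{eq:curv} is Lemma~9 of Luo and Zhang (2023). We include a proof of each. The Gaussian splitting in Appendix~\ref{app:init} follows Tong et al.\ (2022) and CDXY, and the variational step after it is in the spirit of Vu and Lei (2013).

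\subsection{Notation and Organization}

The letters $C,c$ stand for positive universal constants that may change from line to line. From here on $\|\cdot\|$ is the Frobenius norm and $\Sph$ is its unit sphere. We write $\cP_S$ for the orthogonal projection onto a subspace $S$, and $\bP^\perp=\bI-\bP$. We set $\sign(0)=1$ and $\underline d=\min_jd_j$. The Orlicz norms $\|\xi\|_{\psi_k}=\inf\{b>0:\E e^{|\xi/b|^k}\le2\}$ satisfy $\|\xi\xi'\|_{\psi_1}\le\|\xi\|_{\psi_2}\|\xi'\|_{\psi_2}$. A generic observation is $(A,y)$, the average over the $n$ observations is $\E_n$, and
\[
g_U:=\langle A,U\rangle .
\]

Section~\ref{sec:pre} contains the definitions. Sections~\ref{sec:rgd}--\ref{sec:init} state the convergence theorem, the T-RAICs and the initialization bound. Section~\ref{sec:main} combines them, and Section~\ref{sec:end} concludes. The three ingredients are proved in Appendices~\ref{app:rgd}--\ref{app:init}, using elementary facts collected in Appendix~\ref{app:tech}.

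\section{Preliminaries}\label{sec:pre}

\subsection{Tensor and Tucker Rank}

Let $\cM_j(Z)\in\mathbb R^{d_j\times D/d_j}$ be the mode-$j$ unfolding of $Z$. The Tucker rank of $Z$ is the triple of ranks of its unfoldings, and $T_\br$ is the set of tensors of Tucker rank at most $\br$. Note that $T_\br-T_\br\subset T_{2\br}$. Let $\lambda_j(Z)$ be the least positive singular value of $\cM_j(Z)$, and let $\Lambda(Z)=\min_j\lambda_j(Z)$. For the target we abbreviate
\[
\rho=\|X^\star\|,\qquad\lambda_j=\lambda_j(X^\star),\qquad\Lambda=\Lambda(X^\star),\qquad\kappa=\max_j\|\cM_j(X^\star)\|_{\rm op}/\Lambda .
\]
If $X^\star$ has Tucker rank $\br$, then $r_j\lambda_j^2\le\rho^2\le\bar r\kappa^2\Lambda^2$.

A matrix with subscript $j$ acts on tensors along mode $j$, so that $\cM_j(\bB_jZ)=\bB_j\cM_j(Z)$. Actions along different modes commute, and an action along one mode does not enlarge the column spaces of the other unfoldings. For orthogonal projectors $\bP_j$, write $\bP_{<j}=\prod_{k<j}\bP_k$. Then
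\begin{equation}\label{eq:tel}
Z-\bP_1\bP_2\bP_3Z=\sum_{j=1}^3\bP_{<j}\bP_j^\perp Z,
\qquad
\|Z-\bP_1\bP_2\bP_3Z\|^2\le\sum_{j=1}^3\|\bP_j^\perp Z\|^2 .
\end{equation}
The inequality holds because the three terms of the identity are mutually orthogonal. The truncated HOSVD is $H_\br(Z)=\bP_1\bP_2\bP_3Z$, where $\bP_j$ projects onto the span of $r_j$ leading left singular vectors of $\cM_j(Z)$.

\subsection{Riemannian Optimization}

Let $U$ have Tucker rank $\br$, and let $\bP_j$ project onto the column space of $\cM_j(U)$. The tangent space at $U$ is
\[
T(U)=\Big\{\bP_1\bP_2\bP_3Z+\sum_{j=1}^3\bB_jU:\ Z\in\mathbb R^{d_1\times d_2\times d_3},\ \bB_j\in\mathbb R^{d_j\times d_j}\Big\}.
\]
It contains $U$. The mode-$j$ columns of the displayed element lie in the sum of the ranges of $\bP_j$ and $\bB_j\bP_j$, so $T(U)\subset T_{2\br}$.

\subsection{Tensor Restricted Approximate Invertibility Condition}

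Put $K=\{W\in T_{2\br}:\|W\|\le1\}$ and $\|Z\|_\circ=\sup_{W\in K}\langle Z,W\rangle$. This is a norm, and in particular $\|-Z\|_\circ=\|Z\|_\circ$. From the definition,
\begin{equation}\label{eq:dual}
\|\cP_SZ\|\le\|Z\|_\circ\qquad\text{for every linear subspace }S\subset T_{2\br}.
\end{equation}

\begin{definition}[T-RAIC of CDXY, with an affine error function]
For a map $\cH$ on tensors, we write $\cH\sim{\rm RAIC}(\mathcal U,X,a,\varepsilon)$ if
\[
\|\cH(U)-(U-X)\|_\circ\le a\|U-X\|+\varepsilon\qquad\text{for all }U\in\mathcal U .
\]
\end{definition}

\section{Riemannian Gradient Descent}\label{sec:rgd}

Given a gradient map $\cH$ and a step size $\eta$, RGD is the iteration
\[
X_{t+1}=H_\br\big(X_t-\eta\,\cP_{T(X_t)}\cH(X_t)\big).
\]
Normalized RGD (NRGD) also rescales each new iterate to the known norm of the target. The next statement contains Theorems 3.1 and 3.2 of CDXY, with the same constants.

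\begin{theorem}[Convergence of RGD and NRGD]\label{thm:rgd}
Let $X$ have Tucker rank $\br$. For RGD put $\gamma=\sqrt3+1$ and $\mathcal V=T_\br$. For NRGD put $\gamma=2(\sqrt3+1)$ and $\mathcal V=T_\br\cap\|X\|\Sph$. Let $R_{\rm loc}\in(0,\infty]$ and $R_0=\min\{R_{\rm loc},\Lambda(X)/(12\gamma)\}$. Suppose that
\[
\eta\cH\sim{\rm RAIC}\Big(\{U\in\mathcal V:\|U-X\|\le R_{\rm loc}\},\,X,\,\frac1{4\gamma},\,\varepsilon\Big)
\quad\text{with}\quad 0\le\varepsilon\le\frac{R_0}{2\gamma}.
\]
If $X_0\in\mathcal V$ and $\|X_0-X\|\le R_0$, then $\|X_t-X\|\le2^{-t}R_0+2\gamma\varepsilon$ for all $t\ge0$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:rgd}.\end{proof}

\section{Applications to Concrete Models}\label{sec:models}

In this section $n\ge C\Tdf$. The gradient maps are the ones chosen by CDXY.

\subsection{Single-Index Models and Logistic Regression}

\begin{theorem}[T-RAICs for the smooth losses]\label{thm:smooth}
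Fix $X^\star\in T_\br\cap\Sph$. Each of the following holds with probability at least $1-Ce^{-\Tdf}$.
\begin{enumerate}
\item[(a)] In a single-index model, $\cH(U)=\E_n[(g_U-y)A]$ satisfies
\[
\cH\sim{\rm RAIC}\big(T_\br,\ \mu X^\star,\ \tfrac1{20},\ C\sigma\sqrt{\Tdf/n}\big).
\]
\item[(b)] In logistic regression, $\cH(U)=\E_n[(s(g_U)-y)A]$ and $\eta=1/\E s'(g)$ satisfy
\[
\eta\cH\sim{\rm RAIC}\big(T_\br\cap\Sph,\ X^\star,\ 0,\ C\sqrt{\Tdf/n}\big).
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:smooth}.\end{proof}

\subsection{Phase Retrieval and ReLU Regression}

For a target $X$, the gradient maps of these two models are, respectively,
\begin{equation}\label{eq:gradpr}
\cH_X(U)=\E_n\big[(|g_U|-|g_X|)\sign(g_U)A\big],\quad
\cH_X(U)=\E_n\big[((g_U)_+-(g_X)_+)(1+\sign g_U)A\big].
\end{equation}

\begin{theorem}[T-RAICs for phase retrieval and ReLU regression]\label{thm:pr}
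With probability at least $1-Ce^{-cn}$, both maps in \eqref{eq:gradpr} satisfy
\[
\cH_X\sim{\rm RAIC}\big(\{U\in T_\br:\|U-X\|\le c\|X\|\},\ X,\ \tfrac1{20},\ 0\big)
\qquad\text{for all }X\in T_\br\setminus\{0\}.
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:pr}.\end{proof}

\subsection{One-Bit Tensor Sensing}

Here $\cH_X(U)=\E_n[(\sign g_U-\sign g_X)A]$ and $\eta=\sqrt{\pi/2}$. Put
\[
\delta=\frac{\Tdf}{n}\log\frac n{\Tdf}.
\]

\begin{theorem}[T-RAIC for one-bit sensing]\label{thm:1b}
With probability at least $1-Ce^{-\Tdf}$,
\begin{equation}\label{eq:1b}
\|\eta\cH_X(U)-(U-X)\|_\circ\le C\big(\sqrt{\delta\|U-X\|}+\delta\big)\qquad\text{for all }U,X\in T_\br\cap\Sph .
\end{equation}
In particular, $\eta\cH_X\sim{\rm RAIC}(T_\br\cap\Sph,X,\frac1{40},C\delta)$ for all $X\in T_\br\cap\Sph$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:1b}.\end{proof}

\subsection{Local Convergence}

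For logistic regression and one-bit sensing, run NRGD with the step sizes above, from some $X_0\in T_\br\cap\Sph$. For the other three models, run RGD with $\eta=1$, from some $X_0\in T_\br$.

\begin{corollary}[Local convergence]\label{cor:local}
Let $X^\star$ have Tucker rank $\br$. On the event of the corresponding theorem above, the following hold for all $t\ge0$. In (c) and (d), one event serves all targets.
\begin{enumerate}
\item[(a)] Single-index models. If $n\ge C(1+\sigma/\mu)^2\Tdf/\Lambda^2$ and $\|X_0-\mu X^\star\|\le\frac{\mu\Lambda}{12(\sqrt3+1)}$, then
\[
\|X_t-\mu X^\star\|\le2^{-t}\mu\Lambda+C\sigma\sqrt{\Tdf/n}.
\]
\item[(b)] Logistic regression. If $n\ge C\Tdf/\Lambda^2$ and $\|X_0-X^\star\|\le\frac{\Lambda}{24(\sqrt3+1)}$, then
\[
\|X_t-X^\star\|\le2^{-t}\Lambda+C\sqrt{\Tdf/n}.
\]
\item[(c)] Phase retrieval and ReLU regression. If $\|X_0-X^\star\|\le c\Lambda$, then $\|X_t-X^\star\|\le2^{-t}\Lambda$.
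\item[(d)] One-bit sensing. If $\Lambda\ge C\delta$ and $\|X_0-X^\star\|\le\frac{\Lambda}{24(\sqrt3+1)}$, then $\|X_t-X^\star\|\le2^{-t}\Lambda+C\delta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:rgd}, with $R_{\rm loc}=c\rho\ge c\Lambda$ in (c) and $R_{\rm loc}=\infty$ otherwise. We have $\frac1{20}\le\frac1{4(\sqrt3+1)}$ and $\frac1{40}\le\frac1{8(\sqrt3+1)}$, and the hypotheses ensure $\varepsilon\le R_0/(2\gamma)$.
\end{proof}

Theorems~\ref{thm:smooth}--\ref{thm:1b} and Corollary~\ref{cor:local} imply all ten theorems in Section~4 of CDXY.

\section{Spectral Initialization}\label{sec:init}

The initializer is $Z_0=H_\br(\E_n[yA])$.

\begin{theorem}[Performance of the initializer]\label{thm:init}
Fix $X^\star$ of Tucker rank $\br$. Suppose that $\rho^{-1}\E[gf(\rho g)]=\mu>0$ and $\|f(\rho g)\|_{\psi_2}\le\nu$. If $n\ge\Tdf$, then with probability at least $1-Ce^{-\underline d}$,
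\begin{equation}\label{eq:init}
\|Z_0-\mu X^\star\|\le C\nu\sqrt{\frac{\Tdf}n}+\frac{C\nu^2}{\mu n}\sum_{j=1}^3\frac{\sqrt{r_j}\,(d_j+\sqrt D)}{\lambda_j}.
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:init}.\end{proof}

Since $\sqrt{r_j}\le\rho/\lambda_j$, this implies Theorem 5.3 of CDXY.

\section{End-to-End Algorithms for Concrete Models}\label{sec:main}

Start the algorithms of Corollary~\ref{cor:local} from $X_0=Z_0$ in single-index models, from $X_0=2Z_0$ in ReLU regression, and from $X_0=Z_0/\|Z_0\|$ in logistic regression and one-bit sensing.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $X^\star$ of Tucker rank $\br$, and put
\[
N=\frac{\rho^2}{\Lambda^2}\big(\Tdf+\sqrt{\bar rD}\big).
\]
Assume $n\ge C(1+\sigma/\mu)^2N$ in a single-index model, and $n\ge CN$ in the other three models. Then with probability at least $1-Ce^{-c\underline d}$, for all $t\ge0$,
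\begin{align*}
\|X_t-\mu X^\star\|&\le2^{-t}\mu\Lambda+C\sigma\sqrt{\Tdf/n}&&\text{in single-index models,}\\
\|X_t-X^\star\|&\le2^{-t}\Lambda+C\sqrt{\Tdf/n}&&\text{in logistic regression,}\\
\|X_t-X^\star\|&\le2^{-t}\Lambda&&\text{in ReLU regression,}\\
\|X_t-X^\star\|&\le2^{-t}\Lambda+C\,\frac{\Tdf}n\log\frac n{\Tdf}&&\text{in one-bit sensing.}
\end{align*}
\end{theorem}
\begin{proof}
Note that $N\ge\Tdf$. In a single-index model, Theorem~\ref{thm:init} applies with $\nu=C(\mu+\sigma)$. In the logistic, ReLU and one-bit models it applies with $\nu=C\rho$ and with $\mu=\E s'(g)$, $1/2$ and $\sqrt{2/\pi}$, respectively. In every case, $\alpha:=(\nu/(\mu\rho))^2N/n$ is as small as we wish once the constant in the sample size is large. Since $\sqrt{r_j}\,d_j\le\Tdf$, the bound \eqref{eq:init} gives
\[
\|Z_0-\mu X^\star\|\le C\mu\Lambda(\sqrt\alpha+\alpha).
\]
Hence $X_0$ is as close to its target as Corollary~\ref{cor:local} requires; for the two normalized models, use Lemma~\ref{lem:la}(b). The remaining conditions of the corollary follow from $N\ge\rho^2\Tdf/\Lambda^2$ and $\delta\le\sqrt{\Tdf/n}$. A union bound over the initialization event and the T-RAIC event finishes the proof.
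\end{proof}

\begin{remark}[Comparison with CDXY]
Because $\rho^2\le\bar r\kappa^2\Lambda^2$ and $\bar r\le\bar d$,
\[
N\le\bar r\kappa^2\big(\bar r^3+3\bar r\bar d+\bar r^{1/2}\bar d^{3/2}\big)\le4\kappa^2\big((\bar r\bar d)^{3/2}+\bar r^4\big).
\]
Each of Theorems 6.2--6.5 of CDXY assumes at least $n\ge C\kappa^6((\bar r\bar d)^{3/2}+\bar r^4)$, with $C$ depending on $(\mu,\sigma)$ in the single-index case. All four therefore follow from Theorem~\ref{thm:main}.
\end{remark}

\section{Concluding Remarks}\label{sec:end}

After majorization, all five T-RAICs reduce to statements about Lipschitz families, for which nets and Bernstein's inequality suffice. The argument uses the fact that $K$ has metric entropy $O(\Tdf\log(e/\epsilon))$. It does not recover the auxiliary RAICs for arbitrary cones that CDXY state in their Appendix~B in terms of Gaussian width, and the tensor theorems do not need them. As in CDXY, the guarantee for phase retrieval is local.

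\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

P. Abdalla, R. Balan and J. Chen. Uniform recovery of structured signals from nonlinear observations: Improved error rates. arXiv:2604.20075, 2026.

S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

J. Chen, L. Ding, D. Xia and M. Yuan. Low-rank tensor estimation from nonlinear observations: A unified framework. arXiv:2510.16965, 2025.

J. Chen and A. Maleki. Instance optimal sparse recovery from nonlinear observations: A unified framework. arXiv:2609.02120, 2026.

J. Chen, J. Scarlett, M. K. Ng and Z. Liu. A unified framework for uniform signal recovery in nonlinear generative compressed sensing. arXiv:2310.03758, 2023.

J. Chen and M. Yuan. Optimal quantized compressed sensing via projected gradient descent. Preprint, 2024.

Y. Chen and E. Cand\`es. Solving random quadratic systems of equations is nearly as easy as solving linear systems. \emph{Comm. Pure Appl. Math.}, 2017.

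L. De Lathauwer, B. De Moor and J. Vandewalle. A multilinear singular value decomposition. \emph{SIAM J. Matrix Anal. Appl.}, 2000.

S. Dirksen and S. Mendelson. Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing. \emph{J. Eur. Math. Soc.}, 2021.

S. Dirksen, S. Mendelson and A. Stollenwerk. Sharp estimates on random hyperplane tessellations. \emph{SIAM J. Math. Data Sci.}, 2022.

M. Friedlander, H. Jeong, Y. Plan and \"O. Y\i lmaz. NBIHT: An efficient algorithm for 1-bit compressed sensing with optimal error decay rate. \emph{IEEE Trans. Inform. Theory}, 2022.

M. Genzel and A. Stollenwerk. A unified approach to uniform signal recovery from nonlinear observations. \emph{Found. Comput. Math.}, 2023.

P. Hand, O. Leong and V. Voroninski. Optimal sample complexity of subgradient descent for amplitude flow via non-Lipschitz matrix concentration. arXiv:2011.00288, 2020.

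L. Jacques, J. Laska, P. Boufounos and R. Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Trans. Inform. Theory}, 2013.

Y. Luo and A. R. Zhang. Low-rank tensor estimation via Riemannian Gauss--Newton: Statistical optimality and second-order convergence. \emph{J. Mach. Learn. Res.}, 2023.

N. Matsumoto and A. Mazumdar. Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing. \emph{J. ACM}, 2024.

A. Mazumdar and P. Mukherjee. On the role of normalization in binary iterative hard thresholding for 1-bit compressed sensing. arXiv:2607.15530, 2026.

S. Mendelson. Upper bounds on product and multiplier empirical processes. \emph{Stochastic Process. Appl.}, 2016.

W. Niemiro. Asymptotics for $M$-estimators defined by convex minimization. \emph{Ann. Statist.}, 1992.

S. Oymak and B. Recht. Near-optimal bounds for binary embeddings of arbitrary sets. Preprint, 2015.

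Y. Plan and R. Vershynin. Dimension reduction by random hyperplane tessellations. \emph{Discrete Comput. Geom.}, 2014.

H. Rauhut, R. Schneider and \v Z. Stojanac. Low rank tensor recovery via iterative hard thresholding. \emph{Linear Algebra Appl.}, 2017.

T. Tong, C. Ma, A. Prater-Bennette, E. Tripp and Y. Chi. Scaling and scalability: Provable nonconvex low-rank tensor estimation from incomplete measurements. \emph{J. Mach. Learn. Res.}, 2022.

V. Vu and J. Lei. Minimax sparse principal subspace estimation in high dimensions. \emph{Ann. Statist.}, 2013.

H. Zhang, Y. Zhou, Y. Liang and Y. Chi. A nonconvex approach for phase retrieval: Reshaped Wirtinger flow and incremental algorithms. \emph{J. Mach. Learn. Res.}, 2017.
\par}

\appendix

\section{Proof of the Convergence Guarantee (Theorem~\ref{thm:rgd})}\label{app:rgd}

Let $U\in\mathcal V$ with $h:=\|U-X\|\le R_0$. Since $h<\Lambda(X)$, no $\cM_j(U)$ has rank below $r_j$, so $U$ has Tucker rank $\br$. Let $\bP_j$ and $\bQ_j$ project onto the column spaces of $\cM_j(U)$ and $\cM_j(X)$. As $\bQ_jX=X$ and $\bP_{<j}U=U$, the identity \eqref{eq:tel} gives
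\begin{equation}\label{eq:curvid}
X-\Big(\bP_1\bP_2\bP_3X+\sum_j\bP_j^\perp\bQ_jU\Big)=\sum_j\bP_{<j}\bP_j^\perp\bQ_j(X-U).
\end{equation}
The tensor in parentheses lies in $T(U)$. Since $\|\bP_j^\perp X\|=\|\bP_j^\perp(X-U)\|\le h$, Lemma~\ref{lem:la}(c) gives $\|\bP_j^\perp\bQ_j\|\le h/\Lambda(X)$. Hence
\begin{equation}\label{eq:curv}
\|X-\cP_{T(U)}X\|\le\frac{3h^2}{\Lambda(X)}\le\frac h{4\gamma}.
\end{equation}
The point $Z=U-\eta\cP_{T(U)}\cH(U)$ satisfies
\[
Z-X=\cP_{T(U)}\big(U-X-\eta\cH(U)\big)-\big(X-\cP_{T(U)}X\big).
\]
By \eqref{eq:dual}, the T-RAIC and \eqref{eq:curv}, we get $\|Z-X\|\le h/(2\gamma)+\varepsilon\le R_0/\gamma$. Lemma~\ref{lem:la}(a) then gives $\|H_\br(Z)-X\|\le R_0<\|X\|$, so the normalization in NRGD is well defined. By Lemma~\ref{lem:la}(a,b), the next iterate $U^+\in\mathcal V$ obeys
\[
\|U^+-X\|\le\gamma\|Z-X\|\le h/2+\gamma\varepsilon\le R_0 .
\]
Induction on $t$ proves the theorem.\qed

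\section{Proofs of the RAICs (Theorems~\ref{thm:smooth}--\ref{thm:1b})}\label{app:raic}

\subsection{Lipschitz Families}

Let $\Theta$ be a subset of $K$, $K^2$ or $K^3$. We write $\|\theta-\theta'\|$ for the largest Frobenius distance between corresponding coordinates. The next lemma is Kolmogorov's classical chaining argument.

\begin{lemma}\label{lem:lip}
Let $F_\theta$, $\theta\in\Theta$, be integrable functions of $(A,y)$ that are continuous in $\theta$ and satisfy $\|F_\theta-F_{\theta'}\|_{\psi_1}\le L\|\theta-\theta'\|$. Put $\xi_\theta=(\E_n-\E)F_\theta$. If $\Tdf\le t\le n$, then with probability at least $1-4e^{-t}$,
\[
|\xi_\theta-\xi_{\theta'}|\le CL\sqrt{\|\theta-\theta'\|\,t/n}\qquad\text{for all }\theta,\theta'\in\Theta .
\]
In particular, if some $F_\theta$ is identically zero, then $\sup_\theta|\xi_\theta|\le CL\sqrt{t/n}$ on this event.
\end{lemma}
\begin{proof}
For $k\ge0$, let $\mathcal N_k$ be a $2^{-k}$-net of $\Theta$ from Lemma~\ref{lem:net}. There are at most $e^{C_1(k+1)t}$ pairs of points of $\mathcal N_k\cup\mathcal N_{k+1}$, with $C_1$ universal. Apply Lemma~\ref{lem:bern} to each pair with $u=(C_1+1)(k+1)t$, and recall that $t\le n$. Outside an event of probability at most $\sum_k2e^{-(k+1)t}\le4e^{-t}$,
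\[
|\xi_\theta-\xi_{\theta'}|\le C(k+1)L\|\theta-\theta'\|\sqrt{t/n}\qquad\text{for all }k\ge0\text{ and }\theta,\theta'\in\mathcal N_k\cup\mathcal N_{k+1}.
\]
Given distinct $\theta,\theta'\in\Theta$, choose $l\ge0$ with $2^{-l}<\|\theta-\theta'\|\le2^{1-l}$. Let $\theta_k,\theta_k'$ be their nearest points in $\mathcal N_k$. Since $\xi$ is continuous, $\xi_\theta-\xi_{\theta'}$ is the sum of the increments along the chain $\dots,\theta_{l+1},\theta_l,\theta'_l,\theta'_{l+1},\dots$ At each level $k\ge l$ the chain has at most three links, each of length at most $4\cdot2^{-k}$. Finally, $\sum_{k\ge l}(k+1)2^{-k}\le C2^{-l/2}\le C\sqrt{\|\theta-\theta'\|}$.
\end{proof}

The Lipschitz hypothesis is easy to check for a product $F_\theta=G_\theta G'_\theta$. Suppose that $\theta\mapsto G_\theta$ is bounded by $L_1$ and $L_1$-Lipschitz in the $\psi_2$ norm, and that the same holds for $G'_\theta$ with $L_2$. Then one can take $L=2L_1L_2$.

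\subsection{Single-Index Models and Logistic Regression (Proof of Theorem~\ref{thm:smooth})}\label{app:smooth}

The component of $A$ orthogonal to $U\ne0$ is centered and independent of $g_U$. So for any of our links $f$, and also for $f=s$,
\begin{equation}\label{eq:mean}
\E[f(g_U)A]=\frac{\E[gf(\|U\|g)]}{\|U\|}\,U .
\end{equation}

(a) By \eqref{eq:mean} and $\E[g_VA]=V$,
\[
\cH(U)-(U-\mu X^\star)=(\E_n-\E)[g_{U-\mu X^\star}A]-(\E_n-\E)[(y-\mu g_{X^\star})A].
\]
Apply Lemma~\ref{lem:lip} with $t=\Tdf$ to $g_Vg_W$ on $K^2$, with $L=C$, and to $(y-\mu g_{X^\star})g_W$ on $K$, with $L=C\sigma$. Since $U-\mu X^\star\in T_{2\br}$, the dual norm of the right side is at most $C\sqrt{\Tdf/n}\,(\|U-\mu X^\star\|+\sigma)$. This proves (a) for $n\ge C\Tdf$.

(b) Integration by parts gives $\E[gs(g)]=\E s'(g)=1/\eta$. Hence $\eta\,\E\cH(U)=U-X^\star$ for $U\in\Sph$, by \eqref{eq:mean}. Now apply Lemma~\ref{lem:lip} to $(s(g_U)-y)g_W$ on $K^2$, with $L=C$ and $t=\Tdf$.\qed

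\subsection{Phase Retrieval and ReLU Regression (Proof of Theorem~\ref{thm:pr})}\label{app:pr}

Let $\tau\in(0,1/2)$ be a constant to be fixed below; the constants $C$ do not depend on it. By homogeneity we may assume $\|X\|=1$. The case $U=X$ is trivial, so let $U=X+hV$ with $V\in K\cap\Sph$ and $0<h\le\tau$. Write $p=g_X$ and $q=g_V$. Let $b=0$ for phase retrieval and $b=1$ for ReLU regression. By \eqref{eq:gradpr}, $\cH_X(U)=h\,\E_n[\phi A]$ for a scalar $\phi$ that satisfies
\[
|\phi|\le2|q|\quad\text{always},\qquad\qquad\phi=q+b\sign(p)\,q\quad\text{if }|p|>\tau|q|.
\]

\paragraph{The majorant.} Define
\[
\ell=\sign(p)\sign(q)\min\{|q|,|p|/\tau\},\qquad m=(2|q|-|p|/\tau)_+ .
\]
Both are $(C/\tau)$-Lipschitz functions of $(p,q)$ that vanish at the origin. If $|p|>\tau|q|$, then $\phi=q+b\ell$. Otherwise $|\phi-q-b\ell|\le4|q|\le4m$. Hence, for every $W\in K$,
\begin{equation}\label{eq:majpr}
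\phi\,g_W\le F_{(X,V,W)}:=(q+b\ell)g_W+4m|g_W| .
\end{equation}
The right side does not involve $h$. It is defined on all of $K^3$, vanishes for $W=0$, and satisfies the hypothesis of Lemma~\ref{lem:lip} with $L=C/\tau$.

\paragraph{Its mean.} We have $\E[qg_W]=\langle V,W\rangle$. Also $\E[\ell g_W]=0$, because $\ell g_W$ is odd in $A$. If $m>0$, then one of $p\pm2\tau q$ differs in sign from $p$. Apply Lemma~\ref{lem:sign} to the span of $X,V,W$. Since $\|X\|=1$, this sign event has probability at most $4\tau$. It is independent of $R$, and $m|g_W|\le2R^2$. Thus $\E[m|g_W|]\le24\tau$ and
\[
\E F_{(X,V,W)}\le\langle V,W\rangle+96\tau .
\]

\paragraph{Conclusion.} If $n\ge\tau^{-4}\Tdf$, then Lemma~\ref{lem:lip} applies with $t=\tau^4n$. With probability at least $1-4e^{-\tau^4n}$, simultaneously for all $X,U,W$ as above,
\[
\langle\cH_X(U)-(U-X),W\rangle\le h\big(\E_nF_{(X,V,W)}-\langle V,W\rangle\big)\le C\tau h .
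\]
Fix $\tau$ so that $C\tau\le1/20$, and take the supremum over $W\in K$.\qed

\subsection{One-Bit Sensing (Proof of Theorem~\ref{thm:1b})}\label{app:1b}

We may assume $n\ge3\Tdf$, so that $\Tdf/n\le\delta<1$. Let $\theta=(U,X,W)\in\Theta:=(T_\br\cap\Sph)^2\times K$.

\paragraph{The majorant.} Applying \eqref{eq:key} to $(g_U,g_W)$ and to $(g_X,-g_W)$ gives
\begin{equation}\label{eq:maj1b}
(\sign g_U-\sign g_X)\,g_W\le F_\theta:=\frac{|g_{U+\delta W}|-|g_U|+|g_{X-\delta W}|-|g_X|}{\delta}.
\end{equation}
This family satisfies the hypothesis of Lemma~\ref{lem:lip} with $L=C/\delta$.

\paragraph{Its mean.} Since $\eta\,\E|g_V|=\|V\|$ and $\sqrt{1+a}\le1+a/2$,
\begin{equation}\label{eq:mean1b}
\eta\,\E F_\theta=\frac{\|U+\delta W\|-1+\|X-\delta W\|-1}{\delta}\le\langle U-X,W\rangle+\delta .
\end{equation}

\paragraph{Its moments.} Always $|F_\theta|\le2|g_W|$. Moreover, $F_\theta=0$ when $g_{U+\delta W}$, $g_U$, $g_X$ and $g_{X-\delta W}$ all have the same sign. Apply Lemma~\ref{lem:sign} to the span of $U,X,W$. The four signs fail to agree with probability at most $\|U-X\|+2\delta$, and this event is independent of $R\ge|g_W|$. Therefore
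\begin{equation}\label{eq:mom1b}
\E|F_\theta|^k\le k!\,C^k\big(\|U-X\|+2\delta\big),\qquad k\ge2 .
\end{equation}

\paragraph{Conclusion.} By Lemma~\ref{lem:net} and $1/\delta\le n/\Tdf$, the set $\Theta$ has a $\delta^4$-net with at most $e^{C_1n\delta}$ points, with $C_1$ universal. Apply Lemma~\ref{lem:bern} at each point, using \eqref{eq:mom1b} and $u=(C_1+1)n\delta$. With probability at least $1-2e^{-n\delta}\ge1-2e^{-\Tdf}$, every point of the net satisfies
\begin{equation}\label{eq:dev1b}
(\E_n-\E)F_\theta\le C\big(\sqrt{\delta\|U-X\|}+\delta\big).
\end{equation}
Now apply Lemma~\ref{lem:lip} with $t=n$. With probability at least $1-4e^{-n}$, moving $\theta$ by at most $\delta^4$ changes the left side by at most $C\delta^{-1}\sqrt{\delta^4}=C\delta$. The right side also changes by at most $C\delta$. Hence \eqref{eq:dev1b} holds on all of $\Theta$, with a larger $C$. Together with \eqref{eq:maj1b} and \eqref{eq:mean1b}, this yields
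\[
\langle\eta\cH_X(U)-(U-X),W\rangle\le\eta\,\E_nF_\theta-\langle U-X,W\rangle\le C\big(\sqrt{\delta\|U-X\|}+\delta\big).
\]
Taking the supremum over $W\in K$ proves \eqref{eq:1b}. The last assertion of the theorem follows from the AM--GM inequality.\qed

\section{Proof of Spectral Initialization (Theorem~\ref{thm:init})}\label{app:init}

Put $Y=\E_n[yA]$ and $X=\mu X^\star$, so that $\E Y=X$ by \eqref{eq:mean}. Lemma~\ref{lem:lip}, applied to $yg_W$ on $K$, shows that
\[
\epsilon:=\|Y-X\|_\circ\le C\nu\sqrt{\Tdf/n}
\]
with probability at least $1-4e^{-\Tdf}$. Write $Z_0=\bP_1\bP_2\bP_3Y$ as in the definition of $H_\br$. By \eqref{eq:dual} and \eqref{eq:tel},
\begin{equation}\label{eq:split}
\|Z_0-X\|\le\epsilon+a_1+a_2+a_3,\qquad a_j:=\|\bP_j^\perp X\| .
\end{equation}

\paragraph{Splitting the unfolding.} Fix $j$ and let $\bX=\cM_j(X)$. Let the columns of $\bV$ and $\bV_\perp$ be orthonormal bases of the row space of $\bX$ and of its orthogonal complement. Put $\bY=\cM_j(Y)\bV\bV^\top$ and $\bG=\cM_j(Y)\bV_\perp$, so that
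\[
\cM_j(Y)\cM_j(Y)^\top=\bY\bY^\top+\bG\bG^\top .
\]
The matrix $\bY-\bX$ is the unfolding of the projection of $Y-X$ onto the subspace $\{\bB_jX:\bB_j\in\mathbb R^{d_j\times d_j}\}$, which lies in $T_\br$. Thus $\|\bY-\bX\|\le\epsilon$ by \eqref{eq:dual}.

The responses are independent of the standard Gaussian matrices $\cM_j(A_i)\bV_\perp$. Given the responses, $\bG$ therefore has i.i.d.\ $N(0,n^{-1}\E_ny^2)$ entries. It has $d_j$ rows and fewer than $D/d_j$ columns. By Lemma~\ref{lem:bern}, $\E_ny^2\le C\nu^2$ with probability at least $1-2e^{-n}$. So by Lemma~\ref{lem:wish}, with probability at least $1-4e^{-d_j}$ there is a scalar $\zeta$ such that
\[
\Delta:=\|\bG\bG^\top-\zeta\bI\|_{\rm op}\le C\nu^2(d_j+\sqrt D)/n .
\]

\paragraph{Bounding $a_j$.} Write $\bP=\bP_j$, and let $\bQ$ project onto the column space of $\bX$. Among orthogonal projectors of rank $r_j$, the inner product with $\bY\bY^\top+\bG\bG^\top$ is maximized by $\bP$. Moreover, $\bP-\bQ$ has trace zero and rank at most $2r_j$. Hence
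\begin{equation}\label{eq:opt}
\|\bP^\perp\bY\|^2-\|\bQ^\perp\bY\|^2=\langle\bQ-\bP,\bY\bY^\top\rangle\le\langle\bP-\bQ,\bG\bG^\top-\zeta\bI\rangle\le\sqrt{2r_j}\,\|\bP-\bQ\|\,\Delta .
\end{equation}
Here $\|\bQ^\perp\bY\|=\|\bQ^\perp(\bY-\bX)\|\le\epsilon$. Since the two projectors have equal rank, Lemma~\ref{lem:la}(c) gives $\|\bP-\bQ\|=\sqrt2\,\|\bP^\perp\bQ\|\le\sqrt2\,a_j/(\mu\lambda_j)$. With $\beta=\sqrt{r_j}\,\Delta/(\mu\lambda_j)$, it follows that
\[
a_j\le\epsilon+\|\bP^\perp\bY\|\le\epsilon+\sqrt{\epsilon^2+2\beta a_j}\le2\epsilon+\beta+a_j/2 .
\]
So $a_j\le4\epsilon+2\beta$. Inserting this into \eqref{eq:split} for $j=1,2,3$ proves \eqref{eq:init}.\qed

\section{Technical Lemmas}\label{app:tech}

All the facts in this appendix are standard.

\begin{lemma}[Bernstein's inequality; Boucheron et al., 2013, Theorem 2.10]\label{lem:bern}
Suppose that $\E|F|^k\le k!\,v\,b^k$ for all integers $k\ge2$. This holds with $v=1$ if $\|F\|_{\psi_1}\le b$. Then for every $u>0$, with probability at least $1-2e^{-u}$,
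\[
|(\E_n-\E)F|\le b\big(2\sqrt{vu/n}+u/n\big).
\]
\end{lemma}

\begin{lemma}\label{lem:la}
(a) If $X\in T_\br$, then $\|H_\br(Z)-X\|\le(\sqrt3+1)\|Z-X\|$.

(b) If $Z\ne0$, then $\big\|\frac{\|X\|}{\|Z\|}Z-X\big\|\le2\|Z-X\|$.

(c) Let $\bQ$ project onto the column space of a matrix $\bX$ with least positive singular value $\lambda$. Then $\|\bB\bQ\|\le\|\bB\bX\|/\lambda$ for every matrix $\bB$.
\end{lemma}
\begin{proof}
(a) By the Eckart--Young theorem, the projectors defining $H_\br(Z)$ satisfy $\|\bP_j^\perp Z\|\le\|Z-X\|$. So $\|Z-H_\br(Z)\|\le\sqrt3\|Z-X\|$ by \eqref{eq:tel}.
(b) The rescaling moves $Z$ by $\big|\|X\|-\|Z\|\big|\le\|Z-X\|$.
(c) We have $\bQ=\bX\bX^\dagger$ and $\|\bX^\dagger\|_{\rm op}=1/\lambda$.
\end{proof}

\begin{lemma}\label{lem:net}
For $0<\epsilon\le1$, every subset $\Theta$ of $K$, $K^2$ or $K^3$ contains an $\epsilon$-net with at most $(24/\epsilon)^{24\Tdf}$ points.
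\end{lemma}
\begin{proof}
Consider tuples $(Z,\bB_1,\bB_2,\bB_3)$ with $Z\in\mathbb R^{2r_1\times2r_2\times2r_3}$ and $\bB_j\in\mathbb R^{d_j\times2r_j}$, normed by the maximum of $\|Z\|$ and the $\|\bB_j\|_{\rm op}$. This space has dimension at most $8\Tdf$. By volume comparison, its unit ball has an $(\epsilon/8)$-net with at most $(24/\epsilon)^{8\Tdf}$ points. The map to $\bB_1\bB_2\bB_3Z$ is $4$-Lipschitz on the ball, and its image contains $K$. So that many balls of radius $\epsilon/2$ cover $K$. Take products of these balls, and pick a point of $\Theta$ in each product that meets it.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $S$ be a subspace of dimension at most $3$, and let $R=\|\cP_SA\|$. Then $|g_W|\le R\|W\|$ for $W\in S$, $\E R^2\le3$, and $\E R^k\le k!\,C^k$. The variable $R$ is independent of $(\sign g_W)_{W\in S}$. If $\|U\|=1$ and $V\ne0$, then $\mathbb P(\sign g_U\ne\sign g_V)\le\|U-V\|$.
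\end{lemma}
\begin{proof}
The vector $\cP_SA$ is standard Gaussian in $S$, which gives the bounds on $R$. Its length and direction are independent, and the signs depend only on the direction. If $\vartheta$ is the angle between $U$ and $V$, then by rotational invariance the last probability is $\vartheta/\pi$. Finally, $\vartheta/\pi\le\sin(\vartheta/2)=\frac12\big\|U-\frac V{\|V\|}\big\|\le\|U-V\|$ by Lemma~\ref{lem:la}(b).
\end{proof}

\begin{lemma}\label{lem:wish}
If $\bG\in\mathbb R^{p\times q}$ has i.i.d.\ $N(0,1)$ entries, then $\|\bG\bG^\top-q\bI\|_{\rm op}\le C(p+\sqrt{pq})$ with probability at least $1-2e^{-p}$.
\end{lemma}
\begin{proof}
The norm is at most twice the maximum of $\big|\|\bG^\top v\|^2-q\big|$ over a $\frac14$-net of the unit sphere of $\mathbb R^p$ with at most $12^p$ points. Each $\|\bG^\top v\|^2$ is a sum of $q$ independent squared standard Gaussians. Apply Lemma~\ref{lem:bern} with sample size $q$ and $u=4p$, and take a union bound.
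\end{proof}

\end{document}
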